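\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\PSyn}{\mathsf{PSyn}}
\newcommand{\PSem}{\mathsf{PSem}}
\newcommand{\Prob}{\mathrm{Pr}}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Alternating Good-for-MDP Automata,\\ One Word at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Alternating GFM Automata, One Word at a Time}
\institute{}
\maketitle

\begin{abstract}
Good-for-MDPs (GFM) automata can stand in for deterministic automata when a Markov decision process is to be controlled. Hahn, Perez, Schewe, Somenzi, Trivedi, and Wojtczak showed that deterministic Streett automata translate to small alternating GFM B\"uchi automata, and concluded that the latter can be exponentially more succinct than nondeterministic B\"uchi and Rabin automata. Their proof analyses optimal strategies in a stochastic game and quotes a lower bound. We give a short, self-contained proof that argues about single words instead. It uses no end-components, no determinacy, and no theorem on optimal strategies. For the lower bound, we pump one loop per round of a periodic word. This separates an alternating GFM B\"uchi automaton with $n$ states and three letters from all nondeterministic automata with fewer than $\binom{n}{\lfloor n/2\rfloor}$ states, including Rabin automata with any number of pairs.
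\end{abstract}

\section{Introduction}

To control a Markov decision process (MDP) against an $\omega$-regular objective, one usually optimises over its product with an automaton for the objective. B\"uchi acceptance is attractive here, because it can be turned into rewards for reinforcement learning~\cite{Hahn19}. The automaton need not be deterministic, but the product must have the right value. Automata that guarantee this are called good-for-MDPs (GFM)~\cite{Hahn20}.

Hahn et al.~\cite{Hahn22} extended this notion to alternating automata, whose product with an MDP is a game between an acceptance player and a rejection player. They translate a deterministic Streett automaton (DSA) with $n$ states and $k$ pairs to an alternating GFM B\"uchi automaton with $(k+2)n$ states. Their main theorem states that \textbf{alternating GFM B\"uchi automata can be exponentially smaller than all equivalent nondeterministic B\"uchi and Rabin automata}.

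The difficult part of their proof bounds the value of the product game from above. It takes an optimal positional strategy, compares the values of the different copies of each state, follows the oldest reachable copy of maximal value, and distinguishes three kinds of leaf components in the resulting Markov chain. The opposite bound uses optimal finite-memory strategies for Streett objectives, language equivalence is derived through ultimately periodic words, and the exponential gap is quoted from Safra and Vardi~\cite{SV89}. We know of no other proof.

We show that the product game does not have to be analysed at all. The rejection player has a single rule that looks only at the letters read and wins on \emph{every} word outside the language. The acceptance player has just one choice to make in the automaton, and he loses arbitrarily little by making it at a fixed, late time. These two facts give the language, the GFM property, and the transfer of optimal strategies together (Lemmas~\ref{lem:criterion}--\ref{lem:reject}).

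We also prove the lower bounds, where the Rabin case calls for some care. In~\cite{Hahn22}, translating a DSA to a nondeterministic Rabin automaton is said to require exponentially many states. However, Boker~\cite{Boker17} has shown that $O(n^2)$ states suffice when the number of pairs is not restricted. Small DSAs therefore witness the gap to Rabin automata only if pairs are counted too. We give a witness for which the gap is in the number of states alone. This proof of the main theorem consists of Lemmas~\ref{lem:criterion}, \ref{lem:tokens}, and~\ref{lem:lower}, and does not depend on the translation.

Several ingredients come from earlier work. Our requirement on the rejection player is the universal half of being good-for-games~\cite{BL19,BKLS20}, and good-for-games automata are known to be suitable for MDPs~\cite{KMBK14}. Her rule uses a latest appearance record~\cite{GH82,Safra92}. So does~\cite{Hahn22}, but there the record chooses among copies of maximal value, whereas here it chooses among legal moves. Cutting off at a late time by continuity of measure is a standard device for countable MDPs (see, e.g.,~\cite{KMST20}). Our witness is a variant of the dual of the automata of Kuperberg and Skrzypczak~\cite{KS15}, for which exponential lower bounds are known against deterministic~\cite{KS15} and nondeterministic good-for-games~\cite{BKLS20} parity automata. We need a bound against unrestricted nondeterminism. For this we borrow from Yan~\cite{Yan08} the idea of modifying a run on one hard word while preserving what it visits infinitely often.

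\section{Preliminaries}

\subsection{Markov Decision Processes}

An \emph{MDP} $\Mm$ has finite sets of states and actions, an initial state $s_0$, a distribution $T(s,a)$ over successor states for each action $a$ enabled in $s$, and a labelling $L$ of its states with letters from a finite alphabet $\Sigma$. (Alphabets of the form $2^{AP}$ can be obtained throughout by duplicating letters.) A \emph{strategy} $\tau$ maps each finite history to a distribution over the enabled actions. For a Borel set $K\subseteq\Sigma^\omega$, we write $\Prob_\tau(K)$ for the probability under $\tau$ that the word $L(s_0)L(s_1)\cdots$ belongs to $K$.

\subsection{Omega-Automata}

A \emph{nondeterministic automaton} has a finite set $Q$ of states, an initial state $q_0$, a transition function $\delta\colon Q\times\Sigma\to 2^Q$, and an acceptance condition, which depends only on the set of transitions that a run takes infinitely often. It accepts the words on which it has an accepting run. It is \emph{deterministic} if each $\delta(q,a)$ is a single state. We use the following conditions.
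\begin{itemize}
\item A \emph{B\"uchi} condition asks that a set $F$ of \emph{final} transitions be visited infinitely often. (Using final states instead at most doubles the number of states.)
\item A \emph{Rabin} condition is a list of pairs of a green set $G_i\subseteq Q$ and a red set $R_i\subseteq Q$. It asks that, for some $i$, the set $G_i$ be visited infinitely often and $R_i$ finitely often.
\item A \emph{Streett} condition is given in the same way. It asks that, for all $i$, if $R_i$ is visited infinitely often, then so is $G_i$.
\end{itemize}

\section{Alternating GFM Automata}

We first recall the definitions from~\cite{Hahn22}. In an \emph{alternating} automaton $\Aa$, all sets $\delta(q,a)$ are non-empty, and each state is either \emph{nondeterministic}, and owned by the acceptance player (he), or \emph{universal}, and owned by the rejection player (she). On a given word, they build a run by letting the owner of the current state choose its successor. The language $\Ll(\Aa)$ consists of the words on which he can force an accepting run.

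The \emph{product game} $\Mm\times\Aa$ starts in $(s_0,q_0)$. In a position $(s,q)$, the acceptance player chooses an action $a$, the owner of $q$ chooses $q'\in\delta(q,L(s))$, and the game continues in $(s',q')$, with $s'$ drawn from $T(s,a)$. For a strategy $\sigma$ of the acceptance player, $\val(\sigma)$ is the infimum, over all strategies of the rejection player, of the probability that the run of $\Aa$ is accepting. The \emph{syntactic} and \emph{semantic} probabilities are
\[
\PSyn^\Mm_\Aa=\sup_\sigma\val(\sigma)
\qquad\text{and}\qquad
\PSem^\Mm_\Aa=\sup_\tau\Prob_\tau(\Ll(\Aa)),
\]
and strategies that attain them are \emph{optimal}.

\begin{definition}
An alternating automaton $\Aa$ is \emph{good-for-MDPs} if $\PSyn^\Mm_\Aa=\PSem^\Mm_\Aa$ for every MDP $\Mm$.
\end{definition}

\subsection{A Criterion on Words}

A \emph{resolver} for a player is a function that chooses the successors of this player's states from the run so far and the letters up to and including the current one. It \emph{wins} a word if all runs on this word that follow it are accepting (for the acceptance player) or rejecting (for the rejection player). As a resolver does not look ahead, it can be used in every product game.

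\begin{lemma}\label{lem:criterion}
Let $\Aa$ be an alternating automaton, and let $K_1\subseteq K_2\subseteq\cdots$ be Borel languages with union $K$. Suppose that
\begin{enumerate}
\item[(A)] for each $N$, the acceptance player has a resolver $\eta_N$ that wins all words in $K_N$, and
\item[(R)] the rejection player has a resolver $\pi$ that wins all words outside $K$.
\end{enumerate}
Then $\Aa$ recognises $K$ and is good-for-MDPs. Moreover, if $\sigma$ is optimal in $\Mm\times\Aa$, then playing $\sigma$ against $\pi$ controls $\Mm$ optimally.
\end{lemma}

\begin{proof}
Condition (A) gives $K\subseteq\Ll(\Aa)$, and (R) gives the converse.

Let $\tau$ be a strategy for $\Mm$. Let the acceptance player choose actions by $\tau$ and successors by $\eta_N$. The rejection player then has no influence on the word produced, and she loses whenever it lies in $K_N$. Thus
\[
\PSyn^\Mm_\Aa\;\ge\;\sup_N\Prob_\tau(K_N)\;=\;\Prob_\tau(K).
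\]

Conversely, let $\sigma$ be a strategy of the acceptance player. Let $\tau$ control $\Mm$ by simulating the play of $\sigma$ against $\pi$. (If $\sigma$ is randomised, $\tau(h)$ is the distribution of the next action in this play, conditioned on the history $h$ of $\Mm$. By induction on its length, each history of $\Mm$ keeps its probability.) By (R), the simulated run can be accepting only if the word lies in $K$. Thus
\[
\val(\sigma)\;\le\;\Prob_\tau(K)\;\le\;\PSem^\Mm_\Aa.
\]
Taking suprema in the two displays gives $\PSyn^\Mm_\Aa=\PSem^\Mm_\Aa$. For optimal $\sigma$, the second display therefore holds with equality, so $\tau$ is optimal.
\qed
\end{proof}

\subsection{Construction of the Alternating B\"uchi Automaton}

Let $\Ss$ be a DSA with states $Q$, initial state $q_0$, transition function $\delta$, and pairs $\langle G_i,R_i\rangle$ for $1\le i\le k$. Replacing $R_i$ by $R_i\setminus G_i$ preserves the language, so we assume $G_i\cap R_i=\emptyset$.

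\begin{definition}[DSA to Alternating B\"uchi~\cite{Hahn22}]\label{def:construction}
The automaton $\Aa$ has nondeterministic states $Q$, universal states $Q\times\{0,\ldots,k\}$, and initial state $q_0$. For $q'=\delta(q,a)$,
\begin{itemize}
\item the $a$-successors of $q$ are $q'$ and $(q',0)$, and
\item the $a$-successors of $(q,i)$ are $(q',0)$, all $(q',j)$ with $q'\in R_j$, and, if $i\ge1$ and $q'\notin G_i$, also $(q',i)$.
\end{itemize}
The final transitions are those from $(q,i)$ to $(q',j)$ with $i\ne j$ or $i=j=0$.
\end{definition}

We call $Q\times\{i\}$ \emph{copy} $i$, and say that the acceptance player \emph{declares} when he moves from $Q$ to copy $0$.\footnote{The formula for the transition function in the arXiv text of~\cite{Hahn22} omits the last kind of successor, which lets a run stay in copy $i$. The explanation and the proof given there both rely on it, and we follow them.} Every run of $\Aa$ projects to the run of $\Ss$ on the same word. Beyond this, we need three facts, which can be read off the definition.
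\begin{enumerate}
\item[(F1)] A run can enter copy $i\ge1$ from another copy exactly when the new state of $\Ss$ is in $R_i$.
\item[(F2)] A run can stay in copy $i\ge1$ exactly when the new state of $\Ss$ is not in $G_i$.
\item[(F3)] A run is rejecting exactly when it never leaves $Q$, or eventually stays in one copy $i\ge1$.
\end{enumerate}

\section{Correctness of the Construction}

We check the two conditions of Lemma~\ref{lem:criterion}. Let $K_N$ be the set of words whose run $q_0q_1\cdots$ in $\Ss$ has the following property: for all $i$ and all $t>N$, if $q_t\in R_i$, then $q_{t'}\in G_i$ for some $t'>t$. These sets are Borel, increase with $N$, and are contained in $\Ll(\Ss)$. Their union is $\Ll(\Ss)$: for an accepted word, take $N$ beyond all visits to those red sets that are visited only finitely often.

\begin{lemma}\label{lem:accept}
By declaring on the $N$-th transition, the acceptance player wins all words in $K_N$.
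\end{lemma}

\begin{proof}
By (F3), a rejecting run would enter some copy $i\ge1$ at a time $t>N$ and never leave it. Then $q_t\in R_i$ by (F1), and no later state is in $G_i$ by (F2). So the word is not in $K_N$.
\qed
\end{proof}

\begin{lemma}\label{lem:reject}
The rejection player has a resolver that wins all words outside $\Ll(\Ss)$.
\end{lemma}

\begin{proof}
She keeps the indices $1,\ldots,k$ in a queue. In each step, she first moves to the back, one by one, all $i$ for which the new state of $\Ss$ is in $G_i$. If the choice is hers, she then takes the first index in the queue whose copy is a legal successor, or copy $0$ if there is none.

Consider a word outside $\Ll(\Ss)$. By (F3), we may assume that the acceptance player declares. Let $B$ be the set of indices whose green set is visited finitely often. These are moved to the back finitely often, and all others infinitely often. From some time after the declaration, $B$ therefore occupies the front of the queue, in a fixed order.

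As the word is rejected, some $R_i$ with $i\in B$ is visited after this time. By (F1), she then chooses a copy in $B$. From now on, staying in her current copy is always legal by (F2), so she only ever changes to a copy nearer the front. This happens finitely often, and she wins by (F3).
\qed
\end{proof}

Lemma~\ref{lem:criterion} now gives the correctness result of~\cite{Hahn22}.

\begin{corollary}\label{cor:correct}
For a DSA $\Ss$ with $n$ states and $k$ pairs, the alternating B\"uchi automaton $\Aa$ of Definition~\ref{def:construction} has $(k+2)n$ states, recognises $\Ll(\Ss)$, and is good-for-MDPs. Every optimal strategy of the acceptance player in $\Mm\times\Aa$ yields an optimal strategy for $\Mm$ with objective $\Ll(\Ss)$.
\qed
\end{corollary}

If the strategy in the game is positional, the resulting strategy for $\Mm$ is pure and has finite memory: it stores the state of $\Ss$ and the queue, as in~\cite{Hahn22}, and in addition the current copy.

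\subsection{Succinctness}

Place $n\ge2$ tokens on the positions $1,\ldots,n$, with token $i$ on position $i$, and let $\Sigma=\{a,b,\#\}$. The letter $a$ swaps the tokens on positions $1$ and $2$. The letter $b$ rotates all tokens by one position. The letter $\#$ moves nothing and \emph{marks} the token on position $1$. We write $p\cdot v$ for the position to which a finite word $v$ takes the token on position $p$, and extend this notation to sets of positions. Let $T_n$ be the (Borel) language of words that mark every token infinitely often.

\begin{definition}
The B\"uchi automaton $\Uu_n$ has the states $1,\ldots,n$, all universal, and initial state $1$. We let $\delta(1,\#)=\{1,\ldots,n\}$, and these $n$ transitions are the final ones. In all other cases, $\delta(p,c)=\{p\cdot c\}$.
\end{definition}

A run thus follows one token until it is marked, and then takes a final transition to a token of the rejection player's choice.

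\begin{lemma}\label{lem:tokens}
$\Uu_n$ recognises $T_n$ and is good-for-MDPs.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:criterion} with $K_N=T_n$ for all $N$. A rejecting run eventually follows a token that is never marked again, so (A) holds. For (R), the rejection player chooses the tokens in cyclic order. If the resulting run is accepting, then every token is marked infinitely often.
\qed
\end{proof}

A small nondeterministic automaton, on the other hand, has loops that we can repeat to steer one token past all marks.

\begin{lemma}\label{lem:lower}
Every nondeterministic automaton for $T_n$ has at least $\binom{n}{m}$ states, where $m=\lfloor n/2\rfloor$.
\end{lemma}

\begin{proof}
As $a$ and $b$ generate the symmetric group, every word over $\{a,b\}$ can be extended to one that induces any given permutation. We can therefore fix $u\in\{a,b\}^*$ whose prefixes induce all permutations, and which itself induces the rotation $b$. Then $(u\#)^\omega\in T_n$. Suppose that $\Nn$ recognises $T_n$ with fewer than $\binom nm$ states. Fix an accepting run on $(u\#)^\omega$, and cut it into rounds $r=0,1,\ldots$, each reading $u\#$.

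We construct sets $X_0,X_1,\ldots$ of $m$ positions each, with $X_0$ arbitrary. Given $X_r$, the sets $X_r\cdot x$ for the prefixes $x$ of $u$ range over all $\binom nm$ sets of size $m$. By the pigeonhole principle, we can write $u=xyz$ such that round $r$ is in the same state after $x$ and after $xy$, while $X_r\cdot x\ne X_r\cdot xy$. Put $u_r=xyyz$. Applying the permutation induced by $yz$ to both sides gives
\[
X_r\cdot u\;\ne\;X_r\cdot u_r.
\]
The union of these two sets has at least $m+1$ elements. Let $X_{r+1}$ consist of $m$ of them, all different from $1$.

Each position in $X_{r+1}$ is the image under $u$ or $u_r$ of a position in $X_r$. By K\"onig's lemma, there are $p_r\in X_r$ and $v_r\in\{u,u_r\}$ such that $p_{r+1}=p_r\cdot v_r$ for all $r$. Consider the word
\[
w=v_0\#v_1\#v_2\#\cdots.
\]
The token that starts on $p_0$ is on $p_{r+1}\ne1$ when the $\#$ after $v_r$ is read. It is never marked, so $w\notin T_n$. But we obtain a run on $w$ by traversing the loop on $y$ twice in each round with $v_r=u_r$. Every round uses the same set of transitions as before, so this run is accepting, a contradiction.
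\qed
\end{proof}

Lemmas~\ref{lem:tokens} and~\ref{lem:lower} give the main theorem.

\begin{theorem}\label{thm:main}
For every $n\ge2$, there is an alternating GFM B\"uchi automaton with $n$ states and three letters such that every equivalent nondeterministic B\"uchi or Rabin automaton, GFM or not, has at least
\[
\binom{n}{\lfloor n/2\rfloor}\;\ge\;\frac{2^n}{n+1}
\]
states. The same bound holds for Streett, parity, and Muller automata.
\qed
\end{theorem}

\subsection{Succinctness of the Translation}

Hahn et al.\ also observe that the automata of Definition~\ref{def:construction} themselves exhibit an exponential gap. This is not needed for Theorem~\ref{thm:main}, but we include a proof for completeness. The bound is essentially that of Safra and Vardi~\cite{SV89} (see also~\cite{Boker17}), and we claim no novelty for it.

Let $\Ss_k$ be the DSA over $\{a_1,b_1,\ldots,a_k,b_k\}$ whose state is the last letter read (initially $b_1$), with $R_i=\{a_i\}$ and $G_i=\{b_i\}$. Corollary~\ref{cor:correct} turns it into an alternating GFM B\"uchi automaton with $2k(k+2)$ states.

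\begin{proposition}
A nondeterministic B\"uchi automaton for $\Ll(\Ss_k)$ has at least $2^k-1$ states. A nondeterministic Rabin automaton for $\Ll(\Ss_k)$ with $\ell$ pairs has at least $(2^k-1)/\ell$ states.
\end{proposition}

\begin{proof}
We treat a B\"uchi condition as a single pair with an empty red set. Let $N$ be the number of states. For non-empty $X\subseteq\{1,\ldots,k\}$, let the words $a_X$ and $b_X$ list the letters $a_i$ and $b_i$, respectively, with $i\in X$. Fix an accepting run on $(a_X^N b_X)^\omega$ and a pair $j_X$ that it satisfies. In each factor $a_X^N$, two of the $N+1$ states at the boundaries of the copies of $a_X$ coincide, and almost all of these factors avoid the red set of $j_X$. Hence some state $p_X$ is visited infinitely often and lies on a loop that reads a positive power of $a_X$ and avoids this red set.

Suppose that $(p_X,j_X)=(p_Y,j_Y)$ and $i\in X\setminus Y$. Insert the loop for $X$ at every visit of the run for $Y$ to $p_Y$. The new run still satisfies the pair $j_Y$, but it reads $a_i$ infinitely often and $b_i$ never, a contradiction. So $X\mapsto(p_X,j_X)$ is injective, and $N\ell\ge2^k-1$.
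\qed
\end{proof}

\section{Discussion}

Lemma~\ref{lem:criterion} treats the two players differently: the rejection player needs one resolver for all words, while the acceptance player may use a sequence of resolvers that succeeds only in the limit. This explains how the automata of Definition~\ref{def:construction} can be good-for-MDPs although, as shown in~\cite{Hahn22}, they are not good-for-games in general. An opponent who controls the letters can wait for the declaration and only then visit a red state that is never answered. Under a fixed distribution on words, the probability of an accepted word with such a visit after time $N$ tends to zero.

This limit is all that we need from the MDP, and in particular its finiteness is never used. The equality of syntactic and semantic probabilities in Corollary~\ref{cor:correct} and Theorem~\ref{thm:main} therefore holds, with the same proofs, for MDPs with countably many states and actions.

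\end{document}
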